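# Beyond Brooks' theorem in reverse mathematics: the exact degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Osso proved Brooks' theorem for bounded graphs of degree at least 3 in $\mathsf{RCA}_0$. We determine how far the degree can exceed the number of colours. For all large $c$, the statement "every locally $c$-colourable bounded graph of maximum degree at most $\Delta$ is $c$-colourable" is provable in $\mathsf{RCA}_0$ if $\Delta<c-1+\sqrt{c-1}$, and is equivalent to $\mathsf{WKL}_0$ otherwise. We also prove a list version of Brooks' theorem, with no uniform bound on degrees, in the weaker system $\mathsf{RCA}_0^*$.

## 1. Introduction

A locally finite graph on a subset of $\mathbb N$ is *bounded* if it is given with its degree function, or equivalently with the function $v\mapsto N(v)$. Computable bounded graphs are called *highly computable*. A graph is *locally $c$-colourable* if all its finite subgraphs are $c$-colourable. We study the following principle.

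> $\mathsf{COL}(c,\Delta)$: every locally $c$-colourable bounded graph of maximum degree at most $\Delta$ is $c$-colourable.

### Previous results

Schmerl [S82] and Tverberg [T] proved the effective version of Brooks' theorem. Marcone and Osso [MO] proved it in $\mathsf{RCA}_0$. In our notation, they showed that $\mathsf{RCA}_0\vdash\forall c\ge3\ \mathsf{COL}(c,c)$, and that $\mathsf{COL}(2,2)$ is equivalent to $\mathsf{WKL}_0$. They also showed that Brooks' theorem without boundedness is equivalent to $\mathsf{WKL}_0$.

In the negative direction, Manaster and Rosenstein [MaR] constructed $c$-colourable highly computable graphs of degree $2c-2$ with no computable $c$-colouring. (We recall an improvement to about $3c/2$ due to Schmerl, but have not checked its exact form.)

For finite graphs, let $k_\Delta$ be the largest $k$ with $(k+1)(k+2)\le\Delta$.

- Deciding $c$-colourability is NP-hard for $3\le c<\Delta-k_\Delta$ [EHK]. Molloy and Reed [MR] proved that it is polynomial for $c\ge\Delta-k_\Delta$ and large fixed $\Delta$.
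- Bamas and Esperet [BE] gave a fast distributed colouring algorithm for large $\Delta$ and $c\ge\Delta-k_\Delta+1$. Flin, Halldórsson, Jakob and Maus [FHJM] gave a faster one in the same range.

For fixed $\Delta$, the methods of [BW, QW] turn such distributed algorithms into computable colourings. For every large $c$, however, their range stops one degree short of the threshold proved here.

### New results

**Theorem 1.** There is a constant $c_0$ such that $\mathsf{RCA}_0$ proves the following.

**(a)** For all $c\ge c_0$ and $\Delta<c-1+\sqrt{c-1}$, $\mathsf{COL}(c,\Delta)$ holds.

**(b)** For all $c\ge2$ and $\Delta\ge c-1+\sqrt{c-1}$, $\mathsf{COL}(c,\Delta)$ is equivalent to weak König's lemma.

The system $\mathsf{RCA}_0^*$ is obtained from $\mathsf{RCA}_0$ by replacing $\Sigma^0_1$-induction with bounded induction and exponentiation [SS]. Write $\omega(v)$ for the size of the largest clique containing $v$.

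**Theorem 2.** $\mathsf{RCA}_0^*$ proves the following. Let $G$ be a bounded graph with finite lists $L(v)$ satisfying
$$|L(v)|\ge\max\{3,\deg v,\omega(v)\}.$$
Then $G$ has a proper colouring in which each $v$ receives a colour from $L(v)$.

Taking every list to be $\{1,\dots,d\}$ gives the positive theorem of [MO], for all $d\ge3$, over a weaker base theory.

**Corollary 3.**

1. For $c\ge c_0$, the least maximum degree of a $c$-colourable highly computable graph with no computable $c$-colouring is exactly $c-1+\lceil\sqrt{c-1}\,\rceil$.
2. $\mathsf{RCA}_0$ proves Reed's strengthening of Brooks' theorem [R] for bounded graphs: for all $d>c_0$, a bounded graph of maximum degree at most $d$ with no $d$-clique is $(d-1)$-colourable.
3. Fix a large $\Delta$ and $k\ge0$ with $(k+1)(k+2)<\Delta$. A $(\Delta-k)$-colourable $n$-vertex graph of maximum degree $\Delta$ can be $(\Delta-k)$-coloured in $(\log\log n)^{O(1)}$ rounds of the randomized LOCAL model.

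Part 3 covers $k=k_\Delta$ unless $\Delta=(k_\Delta+1)(k_\Delta+2)$. The linear lower bound of [BE, Theorem 1.4] at $k=k_\Delta$ is stated there only for infinitely many $\Delta$. It is quoted without this restriction in [FHJM], and part 3 shows that the restriction is necessary.

The proof of Theorem 1(a) follows the general plan of [MR]: reducers, dense sets, and control of the colours seen by each dense set. It does not assume the results of that paper. The main new ingredient is an exact Hall-type count (Lemma 7), which handles the last degree. We do not compute $c_0$, and we leave (a) open for $6\le c<c_0$. For $3\le c\le5$ it is Brooks' theorem.

## 2. Local constructions in weak systems

### Levels

Let $G$ be bounded. Put $a_0=0$, and let $a_{i+1}$ be the least number above $a_i$ that exceeds all neighbours of vertices below $a_i$. A vertex has *level* $i$ if it lies in $[a_i,a_{i+1})$. Levels of adjacent vertices differ by at most one.

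This definition works in $\mathsf{RCA}_0^*$. That system proves $\Sigma^0_1$-collection [SS], so $a_{i+1}$ exists whenever $a_i$ does. The level of $v$ is found by a recursion with values bounded by $v$. For each vertex of level $i$ and each standard constant $C$, the graph on levels at most $i+C$ is a coded finite graph.

### Rounds

Now work in $\mathsf{RCA}_0$, with maximum degree at most $\Delta$, where $\Delta\ge2$. Fix a constant $r$ and put $D=\Delta^{2r+1}$. We update finite labels on the vertices using three kinds of *round*.

- **Parallel.** Each vertex computes a new label from its labelled ball of radius $r$.
- **Greedy.** Certain vertices each perform a task that reads and changes only their $r$-ball. The tasks may be performed one at a time in any order.
- **Random.** The vertices carry independent random variables with finite rational distributions. Each vertex has a bad event, determined by the variables in its $r$-ball, of probability at most $1/(16D^2)$. Distributions and events are computed from labelled $r$-balls. The round outputs values avoiding all bad events.

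To implement rounds, group the levels into consecutive *bands* of $2r+1$ levels. For a greedy round, process first the even bands and then the odd bands, each in numerical order. Tasks in different bands of the same parity have disjoint balls.

For a random round we use the conditional probability argument of [FG, BW]. Each event involves at most one even and one odd band, and shares variables with at most $D$ events. For a bad event $B$, let $B'$ be the event that the probability of $B$, conditional on the even variables, exceeds $1/(4D)$. Markov's inequality gives $\Pr(B')\le1/(4D)$. By the finite Lovász Local Lemma, each even band has an assignment avoiding all its events $B'$. Choose the least one. Every $B$ now has conditional probability at most $1/(4D)$, so the Local Lemma applies separately to each odd band.

In each case, the new labels on levels at most $i$ are computed primitive recursively from the labelled graph on levels at most $i+O(r)$. The result of $t$ rounds is therefore primitive recursive in the bounded graph, uniformly in $t$ and $\Delta$. The invariants we maintain are $\Pi^0_1$, so induction over rounds is available. All probability calculations take place in finite spaces. The finite Local Lemma, Hall's theorem and Chernoff's bounds have their usual proofs in $\mathsf{RCA}_0$.

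## 3. Proof of Theorem 2

A *Gallai tree* is a connected graph whose blocks are cliques or odd cycles. We use the theorem of Borodin [B] and Erdős, Rubin and Taylor [ERT]: a finite connected graph with lists of size at least the degrees is list colourable, unless it is a Gallai tree and every list size equals the degree. Its usual proof uses only bounded induction on finite objects of at most exponential size.

Call a finite set $C$ *rigid* if it induces a Gallai tree and $|L(v)|=\deg_G v$ for all $v\in C$. The theorem just quoted gives:

**(E)** A partial $L$-colouring extends to a finite connected uncoloured set $C$ if $C$ is not rigid. It also extends if some $v\in C$ has an uncoloured neighbour outside $C$, two neighbours of equal colour, or a neighbour coloured outside $L(v)$.

A vertex of a rigid set has degree at least 3 in $G$, and its neighbourhood is not a clique. Hence:

**(C)** If $C$ is rigid, $v\in C$ and $N(v)\subseteq C$, then $v$ is a cut vertex of $C$.

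Call a vertex *central* if its level is divisible by 12. A *cell* is a component of the graph on levels $12j-5,\dots,12j+5$, for some $j$, that contains a central vertex. Distinct cells are nonadjacent. A vertex within distance 4 of a central vertex of a cell has all its neighbours in that cell.

For each cell $C$ we define a precoloured set $P(C)$ and a connected set $M(C)$ containing its central vertices. If $C$ is not rigid, put $P(C)=\varnothing$ and $M(C)=C$.

**Rigid cells.** Choose a central $u\in C$ and a component $F$ of $C-u$ with $|F|$ least. Then $F$ contains no central vertex $u'$. Otherwise, by (C), some component of $C-u'$ would be properly contained in $F$.

We next find an edge $pv$ such that:

- $v$ is within distance 2 of $u$;
- the component $F'$ of $C-p$ containing $v$ lies in $F$;
- either $pv$ is not a bridge of $C$, or $v$ lies in at least three blocks of $C$.

Try $(p,v)=(u,u_1)$, where $u_1\in F$ is a neighbour of $u$. If this fails, $uu_1$ is a bridge and $u_1$ lies in exactly one other block. That block is not an edge, since $\deg u_1\ge3$. Take $p=u_1$ and let $v$ be a neighbour of $u_1$ in that block.

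For each block $B\ni v$, except $\{p,v\}$ if this is a block, choose a neighbour $x_B\ne p$ of $v$ in $B$. Since $B$ is a clique or a cycle, $|L(x_B)|\ge\deg_B v+1$. By the choice of $pv$,
$$\sum_B|L(x_B)|>\deg v=|L(v)|.$$
So either some $L(x_B)$ contains a colour outside $L(v)$, or two of these lists share a colour. Give that colour to the one vertex or the two nonadjacent vertices concerned. They form $P(C)$.

Let $M(C)$ be the component of $v$ in $C-P(C)$. Since $P(C)\subseteq F'$, it contains the connected set $C-F'$, and hence all central vertices of $C$. Every other component of $C-P(C)$ is adjacent to only one vertex of $P(C)$, because distinct vertices of $P(C)$ lie in different components of $C-v$.

**The remainder.** Let $P$ and $M$ be the unions of the sets $P(C)$ and $M(C)$. Each component $T$ of $G-P-M$ avoids central vertices, so it lies within 11 consecutive levels. We claim that if $T$ has no neighbour in $M$, then $T$ is not rigid.

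Suppose otherwise. Then $T$ is a component of $G-P$. Let $Q$ be the set of vertices of an end-block of $T$ that are not cut vertices of $T$, with $Q=T$ if $T$ is a single block. The set $Q$ is nonempty and has at most one neighbour $z$ in $T-Q$. By (C), each vertex of $Q$ has a neighbour in $P$.

Take any $q\in Q$, with a neighbour $x\in P(C)$. Then $q$ lies in a component $E\ne M(C)$ of $C-P(C)$, and $x$ is the only neighbour of $E$ in $P$. As $q$ is within distance 4 of a central vertex of $C$, we have $N(q)\subseteq E\cup\{x\}$. Thus $q$ has at least two neighbours in $T$, and so at least one in $Q$.

Every neighbour of $q$ in $Q$ lies in $E$, and is therefore adjacent to $x$. But $N(q)$ induces a disconnected graph, by (C). So $z$ exists, is adjacent to $q$, and is adjacent to no neighbour of $q$ in $Q$. Applying the same conclusion to such a neighbour gives a contradiction.

By (E), we can now colour each component of $G-P-M$, and afterwards each $M(C)$. Make the least choice at every step. The colour of a vertex of level $i$ is then an elementary function of the graph and lists on levels at most $i+O(1)$. The colouring exists by $\Delta^0_1$-comprehension. ∎

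## 4. Proof of Theorem 1(b)

Weak König's lemma gives $\mathsf{COL}(c,\Delta)$ by compactness. For the converse, it suffices to separate the ranges of two injections $f,g$ with disjoint ranges [Si, Lemma IV.4.4]. We adapt the gadgets of [EHK, MR, BE] to the coding used in [MO].

Put $s=\Delta-c+1$, so that $s\ge 1$ and $s^2\ge c-1$. A *link* is a $(c-1)$-clique $K$ completely joined to a stable set $S$ of size $s$. In any $c$-colouring, every vertex of $S$ has the colour missing from $K$. Call this colour the *value* of the link.

An *arrow* from $(K,S)$ to $(K',S')$ joins each vertex of $K$ to one vertex of $S'$, using each vertex of $S'$ at most $s$ times. Colourings of the two links are compatible with the arrow exactly when their values agree.

Take disjoint links $A_{n,i}$ and $B_{n,i}$ for all $n,i$.

- If $n\notin\{f(j),g(j):j\le i\}$, add arrows $A_{n,i}\to A_{n,i+1}$ and $B_{n,i+1}\to B_{n,i}$.
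- If $f(i)=n$, add an arrow $A_{n,i}\to B_{n,i}$.
- If $g(i)=n$, add a vertex adjacent to the whole clique of $A_{n,i}$ and to one vertex of the stable set of $B_{n,i}$. It can be coloured exactly when the two values differ.

The graph and its neighbourhood function are computable from $f$ and $g$. All degrees are at most $c-1+s=\Delta$.

To colour the part with second indices at most $m$, give $B_{n,i}$ value 2 if $n\in\{g(j):j\le m\}$, and give all other links value 1. So the graph is locally $c$-colourable.

Given a $c$-colouring of the whole graph, the set of $n$ for which $A_{n,0}$ and $B_{n,0}$ have equal values contains the range of $f$ and avoids the range of $g$. ∎

## 5. Proof of Theorem 1(a)

Increasing $\Delta$ if necessary, assume
$$s=\lfloor\sqrt{c-2}\rfloor,\qquad \Delta=c-1+s .$$
Throughout, $c$ is large and implied constants are absolute. Powers of $\Delta$ are rounded to integers or reciprocals of integers. Put
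$$\zeta=\Delta^{0.55},\qquad \beta=\Delta^{0.8},\qquad \lambda=\lceil\log^2\Delta\rceil .$$

We use two forms of Chernoff's bound. Let $Z$ be a sum of independent variables, with mean $\mu$.

- If the summands lie in $[0,b]$, then $\Pr(Z\ge2\mu+\lambda b)\le\exp(-\lambda)$.
- If they lie in $\{0,1\}$, then $\Pr(Z\le\mu/2)\le\exp(-\mu/8)$.

Call a probability *negligible* if it is at most $\exp(-\Omega(\lambda))$. Every event below has absolutely bounded radius, and there are $\Delta^{O(1)}$ events per vertex. So a random round can avoid all events of negligible probability. Data belonging to a set of bounded diameter are stored at its least vertex.

### Step 1. Removing reducers

A *reducer* is a $(c-1)$-clique $K$ completely joined to a set $S$ of $s+1$ other vertices. Vertices of $K$ have degree $\Delta$ and no further neighbours. Every $c$-colouring of $K\cup S$ is constant on $S$, so $S$ is stable.

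Distinct reducers are disjoint. Indeed, a common vertex has at least $c-2$ neighbours in each of the two cliques, so the cliques share a vertex $w$. Both reducers then have vertex set $N(w)\cup\{w\}$, and this set determines $K$ and $S$.

Let $G_0=G$. Obtain $G_{t+1}$ from $G_t$ by deleting $K$ and identifying $S$ to one new vertex, for every reducer simultaneously. This preserves local $c$-colourability, and $c$-colourings of $G_{t+1}$ lift to $G_t$. Old degrees do not increase, and new vertices have degree at most $s(s+1)\le\Delta-1$.

We claim that the new vertices of $G_t$, for $t\ge1$, have degree at most $\Delta-t$. Each reducer of $G_t$ contains a new vertex, since otherwise it would already have been removed. By induction this vertex has degree at most $\Delta-t$, so it lies in $S$. The vertex replacing $S$ then has degree at most $s(s+1)-t\le\Delta-t-1$.

Every vertex of a reducer has degree at least $c-1=\Delta-s$. Hence $G_{s+1}$ has no reducer.

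Neighbourhoods in $G_t$, and the lifting of colourings, are computed from balls of radius $2^{O(t)}$ in $G$. Local colourability is $\Pi^0_1$. The reduction is therefore available in $\mathsf{RCA}_0$, and **we may assume that $G$ has no reducer.**

### Step 2. Dense sets and giants

Call $v$ *dense* if $\deg v\ge c$ and $N(v)$ spans at most $\zeta\Delta$ non-edges.

**Lemma 4.** A parallel round finds disjoint *dense sets* that cover all dense vertices. Each dense set $X$ has $\Delta+O(\zeta)$ vertices, and $O(\zeta\Delta)$ edges leave it. Vertices in $X$ have at least $0.89\Delta$ neighbours in $X$, and other vertices have at most $0.91\Delta$.

*Proof.* If $v$ is dense, summing degrees shows that at most $s\Delta+2\zeta\Delta\le3\zeta\Delta$ edges leave $N(v)$. Put
$$X(v)=\{u:|N(u)\cap N(v)|\ge0.9\Delta\}.$$
A vertex of $N(v)\setminus X(v)$ lies in $\Omega(\Delta)$ non-edges of $N(v)$. A vertex of $X(v)\setminus N(v)$ lies in $\Omega(\Delta)$ edges leaving $N(v)$. So $X(v)$ and $N(v)$ differ in $O(\zeta)$ vertices, which gives the stated estimates.

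For dense $v,v'$, write $v\sim v'$ if $|N(v)\cap N(v')|\ge0.8\Delta$. Each pair in $(N(v')\setminus N(v))\times(N(v)\cap N(v'))$ is a non-edge of $N(v')$ or an edge leaving $N(v)$. Thus $v\sim v'$ implies $|N(v')\setminus N(v)|\le5\zeta$. It follows that $\sim$ is an equivalence relation and that $X(v)$ contains the equivalence class of $v$. Also, if $X(v)$ meets $X(v')$, then $v\sim v'$. Take $X(v)$ for the least $v$ in each equivalence class. ∎

Partition each dense set $X$ into at most $c$ nonempty stable sets, called *classes*, minimizing the sum of the squares of their sizes. This is our last use of local colourability.

If some class is not a singleton, there are exactly $c$ classes, since otherwise we could split it. So only $O(\zeta)$ vertices of $X$ lie in non-singleton classes.

For a class $Y\subseteq X$, let $\operatorname{ext}(Y)$ be the number of edges from $Y$ to $V(G)\setminus X$. Call $Y$ a *giant* if $\operatorname{ext}(Y)>c-\Delta^{0.9}$.

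**Lemma 5.** Suppose $X$ contains a giant $Y$. Let $K$ be the set of vertices in singleton classes, and let $h$ be the number of non-singleton classes other than $Y$. Then $Y$ is the only giant in $X$, and each vertex of $K$ has $O(\Delta^{0.4})$ neighbours outside $X$. Moreover, $X$ has one of two types:

- **Type I:** $\operatorname{ext}(Y)+h\le c-2$.
- **Type II:** $\operatorname{ext}(Y)+h=c-1$, and at most $c/4$ vertices of $K$ have a neighbour outside $X$.

*Proof.* Let $y=|Y|$. Since $\operatorname{ext}(Y)\le0.11\Delta y$, we have $y\ge4$. Minimality has two consequences.

(i) If classes $Y',Y''$ satisfy $|Y'|\ge|Y''|+2$, every vertex of $Y'$ has a neighbour in $Y''$. Otherwise move that vertex to $Y''$.

(ii) Each $w\in K$ has a neighbour in every other class of size at most 2. Otherwise move $w$ into that class and split a singleton off $Y$. The sum of squares changes by at most $5-(2y-1)<0$.

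So $w\in K$ has a neighbour in every other class, and is adjacent to all vertices of classes of size at least 3. Put $\eta=s+1-y$. The bound $\deg w\le c-1+s$ becomes
$$|N(w)\setminus X|+\sum_{Y'\ne Y,\{w\}}\bigl(|N(w)\cap Y'|-1\bigr)\le\eta,\tag{1}$$
where all terms are nonnegative.

Let $t$ be the number of classes other than $Y$ of size at least $y-1$. By (1), $t(y-2)\le s+1-y$. By (i), $\operatorname{ext}(Y)\le y(s+t)$. If $t\ge1$, then $y\le(s+3)/2$ and $yt\le2t(y-2)\le2s$. This would give $\operatorname{ext}(Y)\le c/2+O(s)$, which is impossible for a giant.

Thus $t=0$. So $Y$ is the unique largest class, and hence the only giant. Also
$$c-\Delta^{0.9}<\operatorname{ext}(Y)\le ys=s^2+s-\eta s.$$
Therefore $\eta=O(\Delta^{0.4})$, and (1) bounds the outside degrees in $K$.

Any two vertices of $X$ have at least $0.78\Delta-O(\zeta)\ge\frac34|K|$ common neighbours in $K$. Let $\rho$ be the proportion of vertices of $K$ with a neighbour outside $X$. Averaging (1) over $K$ gives
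$$\rho+\tfrac34h\le\eta .$$

- If $\eta=0$, then $h=0$ and $(K,Y)$ is a reducer, which is excluded.
- If $\eta\ge2$, then $\operatorname{ext}(Y)+h\le s^2+s-\eta(s-\frac43)\le s^2\le c-2$.
- If $\eta=1$, then $\operatorname{ext}(Y)\le c-2$ and $h\le1$. Moreover, $h=1$ forces $\rho\le\frac14$. ∎

### Step 3. Colouring the early nodes

A vertex of a dense set $X$ is *light* if it forms a singleton class and has at most $\Delta^{0.7}$ neighbours outside $X$. Let $K_X$ be the set of light vertices of $X$. By Lemma 4,
$$|X\setminus K_X|=O(\Delta^{0.85}).$$
If $X$ has a giant, $K_X$ is the set $K$ of Lemma 5.

The *early nodes* are the vertices outside all dense sets, together with the classes that are neither giants nor light singletons. Colouring a class means giving all its vertices the same colour.

For an early node $u$ outside $X$, let $a_X(u)$ be the number of vertices of $K_X$ adjacent to $u$. Then
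$$a_X(u)\le c-\Delta^{0.9},\qquad \sum_u a_X(u)\le W,\quad\text{where } W=O(\Delta^{1.55}).$$
Call $u$ *big for $X$* if $a_X(u)>\beta$. At most $O(\Delta^{0.75})$ nodes are big for $X$.

The *$X$-weight* of $u$ is $a_X(u)$ if $u$ is outside $X$ and not big for $X$, and is zero otherwise. The *load* of a colour on $X$ is the total $X$-weight of the nodes with that colour.

Define a graph $H$ on the early nodes. Two nodes are adjacent if $G$ has an edge between them, if they lie in the same dense set, or if they are big for the same dense set. Our goal in this step is:

**(2)** $H$ has a proper $c$-colouring in which every load is at most $\Delta^{0.85}$.

**Lemma 6.** Suppose an induced subgraph $H'$ of $H$, specified by the current labels, has lists $L(u)\subseteq\{1,\dots,c\}$ with $|L(u)|\ge\max\{\deg_{H'}u+1,\beta/2\}$. Then $O(\lambda^2)$ rounds colour $H'$ from these lists, adding $O(\lambda^3\beta)$ to each load.

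*Proof.* Put $q=1/(20\lambda)$ and $\tau_i=(1-q)^i$. Let $m=O(\lambda^2)$ be least with $\tau_m\le\Delta^{-0.75}$. Add dummy pendant neighbours, which are never coloured, so that $u$ has exactly $d_u=|L(u)|-1$ neighbours.

Give nodes and dummies independent *times* in $\{1,\dots,m+1\}$, with $\Pr(\text{time}>i)=\tau_i$ for $i\le m$. For such $i$ we have $q\tau_id_u\ge\Delta^{0.04}$. By Chernoff's bounds, a random round ensures the following.

- For $1\le i\le m$, each $u$ has at least $\tau_id_u/2$ neighbours of time greater than $i$, and at most $3q\tau_id_u$ of time $i$.
- For $1\le i\le m+1$ and each $X$, the nodes of time $i$ have total $X$-weight at most $2\tau_{i-1}W+\lambda\beta$.

For $i=1,\dots,m$, colour the nodes of time $i$ in one random round. Each such $u$ still has at least $\tau_id_u/2$ list colours unused by its neighbours. It draws $\lambda$ of them uniformly and independently. Its neighbours draw at most $3q\lambda\tau_id_u<\tau_id_u/4$ colours in total. So, except with probability at most $2^{-\lambda}$, it draws a colour drawn by no neighbour. It takes the least such colour.

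A given colour is drawn by $u$ with probability at most $\min\{1,O(\lambda/(\tau_i\beta))\}$. The total $X$-weight of the nodes drawing it thus has mean $O(\lambda W/\beta+\lambda\beta)=O(\lambda\beta)$. Weights are at most $\beta$, so the round can also ensure that this total is $O(\lambda\beta)$.

Finally, the nodes of time $m+1$ have total $X$-weight $O(\lambda\beta)$. Colour them in a greedy round. ∎

Let $U$ be the set of vertices outside all dense sets that are not big for any dense set. Then $H[U]=G[U]$. We first create repeated colours in neighbourhoods of $G[U]$.

Each vertex of $U$ *marks* each of the first $\lfloor c/2\rfloor$ colours independently with probability $p=1/(20\Delta)$. It takes its least marked colour, if any, unless a neighbour also marked that colour. Each resulting load is $O(\lambda\beta)$, except with negligible probability.

**Claim.** If $v\in U$ has at least $c$ neighbours in $U$, then, except with negligible probability, at least $s$ colours are repeated in $N(v)$.

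*Proof.* The vertex $v$ is not dense and has fewer than $s$ neighbours outside $U$. So $N(v)\cap U$ spans $M\ge\zeta\Delta/2$ non-edges. Each vertex marks some colour with probability at most $1/40$. Weight each vertex by the number of these non-edges containing it. Chernoff's bound shows that, except with negligible probability, at most $M/10+\lambda\Delta\le M/2$ non-edges have an end that marks any colour.

Reveal the marks colour by colour, in increasing order. Suppose that at least $M/2$ non-edges $uu'$ have no mark on either end so far. For such a pair, consider the event that $u,u'$ are exactly the vertices of $N(v)\cup N(u)\cup N(u')$ marking the next colour. These events are disjoint, and each makes that colour repeat in $N(v)$. Their union has conditional probability at least
$$(M/2)p^2(1-p)^{3\Delta}=\Omega(\zeta/\Delta).$$

Count a colour as a success if this union occurs, or if the supposition has already failed. The number of successes dominates a binomial variable of mean $\Omega(\zeta)$. Since $s=o(\zeta)$, and the supposition ever fails with only negligible probability, the claim follows. ∎

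Perform a random round ensuring these conclusions. Since $\Delta-s=c-1$, each uncoloured vertex of $U$ now has more free colours than uncoloured neighbours in $U$. It also has at least $c/2$ free colours. Lemma 6 finishes colouring $U$.

Every early node $u\notin U$ has $\deg_H u\le c-\beta/2$. Indeed, each $X$ for which $u$ is big adds $O(\Delta^{0.75})$ neighbours in $H$, but accounts for more than $\beta$ edges from $u$ to light vertices, which do not appear in $H$. Hence:

- a class $u$ has $H$-degree at most $\operatorname{ext}(u)+O(\Delta^{0.85})\le c-\beta/2$;
- a big vertex outside the dense sets has $H$-degree at most $\Delta-0.9\beta\le c-\beta/2$.

So Lemma 6 applies to $H-U$ with the lists of free colours. All loads are $O(\lambda^3\beta)\le\Delta^{0.85}$, which proves (2).

### Step 4. Lists for the light vertices

We now make the sets $K_X$ independent of one another by sampling lists. Related sampling ideas appear in [ACK, FHJM].

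Call $X$ *special* if it contains a giant, and *ordinary* otherwise. Let $P_X$ be the set of colours not used on the early nodes inside $X$.

- If $X$ is special, then $|P_X|=c-h=|K_X|+1$. Put $p_X=\Delta^{-0.55}$.
- If $X$ is ordinary, then $|P_X|\ge|K_X|$. Discard colours until equality holds, and put $p_X=\Delta^{-0.85}$.

Each $w\in K_X$ marks each colour of $P_X$ independently with probability $p_X$. If $X$ is special, the *rivals* of $w$ are its light neighbours outside $X$. If $X$ is ordinary, they are its light neighbours in other ordinary sets.

A colour of $P_X$ is *available* at $w$ if no adjacent early node has it and no rival marks it. Let $\Lambda(w)$ be the set of available colours that $w$ marks, and write $\Lambda(I)=\bigcup_{w\in I}\Lambda(w)$. Adjacent light vertices in different dense sets have disjoint lists, because at least one is a rival of the other.

The marking probabilities of the rivals of $w$ sum to $O(\Delta^{-0.15})$. The bound is $\Delta^{0.7}\Delta^{-0.85}$ in the ordinary case and $O(\Delta^{0.4})\Delta^{-0.55}$ in the special case. Consequently, for each $X$, the following hold except with negligible probability.

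**(A1)** At each $w\in K_X$, all but $O(\Delta^{0.85})$ colours of $P_X$ are available.

Indeed, early nodes exclude at most $\Delta^{0.7}$ colours, and the number of marks by rivals has mean $O(\Delta^{0.85})$.

**(A2)** Each $x\in P_X$ is available at $\Delta^{0.9}/2$ or more vertices of $K_X$.

Indeed, at most one node big for $X$ has colour $x$, and it excludes $x$ at no more than $c-\Delta^{0.9}$ vertices. By (2), the other early nodes exclude it at no more than $\Delta^{0.85}$ vertices. The number of exclusions by rivals is bounded by a sum of independent variables in $[0,\Delta^{0.7}]$, one per rival, with mean $O(\Delta^{0.85})$. Finally, $|K_X|\ge c-O(\Delta^{0.85})$.

Condition on marks outside $X$ for which (A1) and (A2) hold. We show that the next two properties fail with negligible probability.

**(L1)** For every nonempty $I\subseteq K_X$, $\ |\Lambda(I)|\ge|I|+|P_X|-|K_X|$.

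Put $n=|K_X|$ and $\delta=\Delta^{0.9}/4$. If (L1) fails, there are nonempty $I\subseteq K_X$ and $J\subseteq P_X$ with $|I|+|J|=n+1$ and $\Lambda(I)\cap J=\varnothing$.

Fix sets of these sizes and let $m=\min\{|I|,|J|\}$. There are at least $\delta m$ available pairs in $I\times J$. If $|J|\ge\delta$, this holds because (A1) gives at least $|I||J|/2$ pairs. If $|J|<\delta$, it follows from (A2), since $|K_X\setminus I|<\delta$.

For each $m$ there are at most $2c^{2m}$ choices of $(I,J)$: specify the smaller set and the complement of the larger. So the failure probability is at most $\sum_{m\ge1}2c^{2m}\exp(-m\Delta^{0.05}/4)$, which is negligible.

**(L2)** If $X$ is special, $I\subseteq K_X$, $1\le|I|\le c/2$, and $J\subseteq P_X$ has size $|I|+1$, then
$$\sum_{w\in I}|\Lambda(w)\setminus J|\ge|I|\Delta^{0.45}/6 .$$

By (A1), each $w\in I$ has at least $\Delta/3$ available colours outside $J$. So the inequality fails with probability at most $\exp(-|I|\Delta^{0.45}/24)$. Sum over the at most $c^{2|I|+1}$ choices of $(I,J)$ for each size of $I$.

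A random round ensures (L1) and (L2) everywhere. For ordinary $X$, use (L1) and Hall's theorem to give the vertices of $K_X$ distinct colours from their lists. Only the giants and the light vertices of special sets remain uncoloured.

### Step 5. Colouring the giants

Lists on a set $K$ have *surplus* if $|\Lambda(I)|\ge|I|+1$ for every nonempty $I\subseteq K$. A nonempty set attaining equality is *tight*. By Hall's theorem, lists with surplus have distinct representatives avoiding any one prescribed colour.

**Lemma 7.** Suppose $|K|\le c$, the lists on $K$ have surplus, and every tight set has more than $c/2$ elements. Let $T\subseteq K$. Call a colour *unsafe* if deleting it from all lists on $T$ destroys surplus. Then at most $|T|+1$ colours are unsafe. If $|T|\le c/2$, at most $|T|$ are unsafe.

*Proof.* If $x$ is unsafe, some tight set $I$ satisfies $x\in\Lambda(I)\setminus\Lambda(I\setminus T)$. So we may assume that tight sets exist.

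Any two tight sets $I,I'$ intersect, and
$$|\Lambda(I\cap I')|+|\Lambda(I\cup I')|\le|\Lambda(I)|+|\Lambda(I')|=|I\cap I'|+|I\cup I'|+2.$$
Hence $I\cap I'$ is tight. So there is a tight set $I_0$ contained in all the others.

Choose $w_0\in I_0$, outside $T$ if possible, and choose $z\in\Lambda(w_0)$. Let $\mu$ be a system of distinct representatives on $K$ avoiding $z$. For every tight $I$, counting gives $\mu(I)=\Lambda(I)\setminus\{z\}$. Therefore every unsafe colour lies in $\mu(T)\cup\{z\}$.

If $|T|\le c/2$, then $w_0\notin T$. Thus $z\in\Lambda(I\setminus T)$ for every tight $I$, and $z$ is safe. ∎

Process the special sets in two greedy rounds: first those of Type I, then those of Type II. We maintain the invariant that **the lists on $K_X$ have surplus for every unprocessed special set $X$.** Initially this is (L1).

A list $\Lambda(w)$ will lose a colour only when an adjacent giant from another dense set takes that colour. By Lemma 5, each list loses $O(\Delta^{0.4})$ colours in total. If a set $I$ with $|I|\le c/2$ were ever tight, its current set of colours $J$ would contradict (L2). So Lemma 7 applies throughout.

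Consider the turn of $X$, with giant $Y$. For every other unprocessed special set $X'$, let $T_{X'}$ be the set of neighbours of $Y$ in $K_{X'}$. Forbid the following colours for $Y$:

- the $h$ colours of the early nodes in $X$;
- the colours of the already coloured neighbours of $Y$ outside $X$;
- the colours unsafe for some pair $(K_{X'},T_{X'})$.

The coloured outside neighbours and the sets $T_{X'}$ are pairwise disjoint, and have at most $\operatorname{ext}(Y)$ vertices in total. Since $\operatorname{ext}(Y)<c$, at most one $T_{X'}$ has more than $c/2$ vertices. By Lemma 7, at most
$$h+\operatorname{ext}(Y)+1$$
colours are forbidden. For Type I, this is at most $c-1$.

In the second round all unprocessed sets have Type II, so every $|T_{X'}|\le c/4$. The extra 1 disappears, and at most $h+\operatorname{ext}(Y)=c-1$ colours are forbidden.

In either case, give $Y$ a colour $x$ that is not forbidden. Delete $x$ from the lists on every $T_{X'}$, which preserves the invariant. Then give $K_X$ distinct colours from its lists, avoiding $x$.

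The final colouring is proper. Within a dense set, different classes have different colours. Edges between early nodes are covered by (2). Light vertices avoid the colours of early neighbours, and adjacent light vertices in different sets have disjoint lists. A giant avoids the colours of all earlier neighbours, and all later neighbours avoid its colour.

Steps 2–5 use $O(\lambda^2)$ rounds of absolutely bounded radius. By Section 2, $\mathsf{RCA}_0$ proves that the colouring exists, uniformly in $c$. ∎

## 6. Proof of Corollary 3

**Part 1.** Apply Theorem 1(a) in the $\omega$-model of computable sets. For the matching example, apply Section 4 to computable injections with computably inseparable ranges.

**Part 2.** Put $c=d-1$ and take $s,\Delta$ as in Section 5. Degrees are at most $c+1<\Delta$, so there are no reducers. It therefore suffices to $c$-colour each dense set $X$.

Suppose $X$ has two disjoint non-edges. Give the ends of one colour 1 and the ends of the other colour 2. By Lemma 4, their common neighbours in $X$ form a set $Z$ of size at least $\Delta/2$, and every vertex of $X$ has at least two neighbours in $Z$. Colour the rest of $X\setminus Z$ greedily, and then $Z$. At its turn, each vertex has two uncoloured neighbours or sees two repeated colours, so it sees at most $c-1$ colours.

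Otherwise the non-edges of $X$, if any, form a star or a triangle. Then $\chi(G[X])=\omega(G[X])\le c$.

**Part 3.** With $c=\Delta-k$, the hypothesis says $(k+1)^2\le c-2$, so Section 5 applies. For fixed $\Delta$, Step 1 has bounded radius and the number of subsequent rounds is bounded. Greedy rounds take $O(\log^* n)$ time, using a colouring of $G^{2r}$ with boundedly many colours [L]. Each random round is a bounded-degree Local Lemma instance with failure probabilities $\Delta^{-\Omega(\log\Delta)}$. For large $\Delta$ it satisfies any prescribed polynomial criterion, and such instances are solvable in $(\log\log n)^{O(1)}$ rounds [FG, RG]. ∎
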